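\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Upsef}{Upsef}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Failure of positivity criteria for dual cycle classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
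A cycle class is universally pseudoeffective if all of its pullbacks are pseudoeffective. We show that this analogue of nefness admits neither a Nakai--Moishezon criterion nor a metric criterion. Every complex projective variety of dimension at least four has a smooth model with a class that is pseudoeffective on each subvariety, but not universally pseudoeffective. This answers three questions of Fulger and Lehmann. We also construct a universally pseudoeffective class that is negative on a closed positive current. Thus the Demailly--P\u aun characterization of nefness does not extend to $(k,k)$-classes, even if one tests on all pullbacks.
\end{abstract}

\maketitle

\section{Introduction}

Nef divisors are useful largely because they can be recognized in several ways. For a divisor class $\alpha$ on a smooth complex projective variety $X$, the theorems of Kodaira, Nakai--Moishezon and Kleiman show that the following are equivalent:
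\begin{enumerate}
\item $\alpha$ is nef;
\item the restriction of $\alpha$ to every subvariety of $X$, including $X$ itself, is pseudoeffective;
\item the pullback of $\alpha$ under every morphism from a projective variety is pseudoeffective;
\item $\alpha$ is a limit of classes of smooth closed positive forms;
\item $\alpha$ is a limit of positive combinations of basepoint free classes.
\end{enumerate}
By \cite{dp04}, the equivalence of (2) and (4) persists for $(1,1)$-classes on compact K\"ahler manifolds.

Each condition makes sense for a class of codimension $k$. Debarre, Ein, Lazarsfeld and Voisin \cite{delv11} found that (1) is then too weak, since it does not imply pseudoeffectivity. Fulger and Lehmann \cite{fl17} proposed (3) as a substitute and called it \emph{universal pseudoeffectivity}. The resulting cone $\Upsef^k(X)$ is the only one for which they could verify every property on their list. An example of Babaee and Huh \cite{bh17} shows that (3) does not imply (5); see \cite[Example 5.12]{fl17}. This leaves two candidates for a description of $\Upsef^k(X)$ in terms of $X$ alone, namely (2) and (4). We show that both fail.

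\subsection{The Nakai--Moishezon criterion}
Fulger and Lehmann ask whether (2) implies (3) (\cite[Question 6.10]{fl17}). Following \cite{delv11}, they ask whether it is enough that $\alpha\cdot[Y]$ be pseudoeffective on $X$ for every subvariety $Y$ (Question 6.11). They also ask whether $\Upsef^k(X)=\Nef^k(X)\cap\Eff^k(X)$ (Question 6.12). If $X$ has dimension $n$, the answers are positive for $k\leq1$ and for $k\geq n-1$. In general all three are negative, in every birational class of dimension at least four.

\begin{thrm}\label{thm:A}(cf.~\S\ref{s:birational}) Let $V$ be a complex projective variety of dimension $n$, and let $2\leq k\leq n-2$. There are a birational morphism $X\to V$ from a smooth projective variety and a class $\alpha\in N^k(X)_\QQ$ such that:
\begin{enumerate}[i)]
\item $\alpha$ lies in the interior of $\Nef^k(X)$ and in the interior of $\Eff^k(X)$.
\item $\alpha$ is not universally pseudoeffective.
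\item If $k=n-2$, then the restriction of $\alpha$ to every subvariety of $X$ is pseudoeffective.
\end{enumerate}
\end{thrm}

The simplest example can be written down directly.

\begin{exmple}(cf.~\ref{ex:quintic}) Let $S\subset\PP^3$ be a very general quintic surface. On $S\times S$ let $\Delta$ be the diagonal, and let $F_1,F_2$ be fibers of the two projections. Then $\Delta+25(F_1+F_2)$ is nef and effective, and it is pseudoeffective on every subvariety. Its pullback to the blow-up of $\Delta$ is not pseudoeffective.
\end{exmple}

Nefness comes from a Castelnuovo--Severi inequality for correspondences of surfaces. The main point is the equality case of this inequality for \emph{limits} of effective cycles. It controls a face of the pseudoeffective cone of the blow-up.

\subsection{The metric criterion}
A smooth positive form pairs nonnegatively with every positive current. So the next result shows that (3) does not imply (4), even for the weakest notion of positivity of forms.

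\begin{thrm}\label{thm:B}(cf.~\S\ref{ss:cayley}) Let $k\geq3$ and $n\geq k+14$. There are a smooth projective variety $X$ of dimension $n$, a class $\alpha\in H^{2k}(X,\QQ)$, and a closed strongly positive current $T$ of bidimension $(k,k)$ such that:
\begin{enumerate}[i)]
\item For every morphism $\rho:Y\to X$ from a smooth projective variety, $\rho^*\alpha$ is the class of an effective $\QQ$-cycle.
\item $T$ is smooth outside a divisor and has no mass on that divisor.
\item $\alpha\cdot\{T\}<0$.
\end{enumerate}
In particular $\alpha$ is not a limit of classes of smooth closed weakly positive forms.
\end{thrm}

By Demailly's regularization theorem \cite{dem92}, the class of a closed positive $(1,1)$-current is a limit of direct images, under modifications, of sums of K\"ahler classes and effective divisors. Pairing with $\alpha$ shows that no such statement holds in general bidegree.

\begin{cor} The class $\{T\}$ lies outside the closed convex cone generated by the classes $\rho_*\{\Psi\}$. Here $\rho:Y\to X$ is any morphism from a smooth projective variety, and $\Psi$ is any smooth closed weakly positive form of bidimension $(k,k)$ on $Y$.
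\end{cor}

This cone contains all effective $k$-cycles, as one sees by taking $\dim Y=k$ and $\Psi=1$. Thus $T$ cannot be approximated by any mixture of cycles and smooth forms.

Theorem \ref{thm:B} rests on a new source of universally pseudoeffective classes. On a compactified $N$-fold fiber power of an elliptic surface we attach a class of codimension three to each algebraic curvature tensor on $\RR^N$. This class is universally pseudoeffective exactly when the tensor has nonnegative sectional curvature (Theorem \ref{thm:curvature}). Positive currents test the tensor on complex planes as well as real ones, and the Cayley plane supplies a tensor for which the two tests disagree.

\subsection{Comparisons}
The table records the implications between the conditions above.

\begin{center}
\begin{tabular}{l|c|l}
 & divisors & higher codimension\\ \hline
(1) $\Rightarrow$ (2) & \checkmark & false, \cite{delv11}\\
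nef and pseudoeffective $\Rightarrow$ (3) & \checkmark & false, Theorem \ref{thm:A}\\
(2) $\Rightarrow$ (3) & \checkmark & false, Theorem \ref{thm:A}\\
(3) $\Rightarrow$ (4) & \checkmark & false, Theorem \ref{thm:B}\\
(3) $\Rightarrow$ (5) & \checkmark & false, \cite{bh17}
\end{tabular}
\end{center}

Several ingredients have precedents. The use of the Hodge--Riemann relations to bound correspondences goes back to Serre \cite{ser60}, and Voisin \cite{voi10} used them to bound effective cones. The work closest to Section \ref{s:corr} is that of Lehmann and Ottem \cite{lo18}, who use the forms $p_1^*\sigma-p_2^*\sigma$ to obstruct bigness of the diagonal and who also prove rigidity results for it. The rationality argument in Lemma \ref{lem:model} resembles those for quotients of products of elliptic curves, as in \cite{ot15}. The limit in Proposition \ref{prop:formula} is computed as for degenerating volume forms in \cite{bj17}. The difference between real and complex strong positivity was observed in \cite[Example 2.3.8]{bgjk21}. The averaging argument on the Cayley plane is adapted from Bettiol and Mendes \cite[Proposition 3.4]{bm18}, and the complex planes that we use appear in \cite{ch91}.

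\subsection*{Organization}
Section \ref{s:background} collects facts about cones and currents. Section \ref{s:corr} treats correspondences of surfaces, and Section \ref{s:birational} deduces Theorem \ref{thm:A}. Section \ref{s:curvature} is independent of these two and proves Theorem \ref{thm:B}. Section \ref{s:questions} states the cases that remain open.

\section{Background and preliminaries}\label{s:background}

We work over $\CC$. Varieties are irreducible and reduced.

\subsection{Cones of cycles}
For a projective variety $X$ of dimension $n$, let $N_k(X)$ be the space of real $k$-cycles modulo numerical equivalence, and let $N^k(X)$ be its dual. The cone $\Eff_k(X)$ is the closure of the cone of effective classes, and $\Nef^k(X)$ is its dual cone. We write $\alpha\in\Eff^k(X)$ if $\alpha\cap[X]\in\Eff_{n-k}(X)$. We write $\alpha\in\Upsef^k(X)$ if $\rho^*\alpha\in\Eff^k(Y)$ for all morphisms $\rho:Y\to X$ of projective varieties. On a smooth fourfold we regard $N_2(X)$ as a subspace of $H^4(X,\RR)$, by \cite{lie68}.

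We use the following facts from \cite{fl17}.
\begin{itemize}
\item The cone $\Eff_k(X)$ contains no lines, so each of its elements is a finite sum of extremal classes. An extremal class is a limit of positive multiples of classes of subvarieties.
\item If $A$ is ample, then $A^k$ is interior to both $\Nef^k(X)$ and $\Eff^k(X)$.
\item The cones $\Upsef^k\subseteq\Nef^k$ are closed and preserved by pullback. Membership in either can be checked after pullback by a surjective morphism.
\end{itemize}

\begin{lem}\label{lem:small}
Let $X$ be smooth of dimension $n$, and let $\alpha\in N^{n-2}(X)$ be nef and pseudoeffective. Then the restriction of $\alpha$ to every subvariety is pseudoeffective.
\end{lem}
\begin{proof}
Only subvarieties of dimension $n-1$ need an argument. On a resolution of such a subvariety, $\alpha$ becomes a curve class that is nonnegative on every very ample divisor. It is pseudoeffective by Kleiman's duality \cite{kle66}, and so is its pushforward.
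\end{proof}

\subsection{Currents}
Our reference is \cite[Chapter III]{dem12}. A real $(k,k)$-form is \emph{weakly positive} if it is nonnegative on every complex $k$-plane. A current of bidimension $(k,k)$ is \emph{strongly positive} if it is nonnegative on such forms. All positive currents below are strongly positive. A sequence of effective real cycles with convergent cohomology classes has a subsequence converging weakly to a closed positive current.

By the Skoda--El Mir theorem, a closed positive current of finite mass on a Zariski open set extends by zero to a closed positive current. In particular, if $\Theta$ is closed and positive and $Z$ is Zariski closed, then $\mathbf 1_Z\Theta$ and $\Theta-\mathbf 1_Z\Theta$ are closed and positive. By the support theorems, $\mathbf 1_Z\Theta$ is an effective real cycle if $\dim Z=k$. If $Z$ is smooth, it is the direct image of a closed positive current on $Z$.

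\section{Correspondences of surfaces}\label{s:corr}

Let $S$ be a smooth projective surface and let $\Lambda$ be a finite group of automorphisms of $S$. Fix a $\Lambda$-invariant ample real class $h$ with $h^2=1$. Let $W\subset H^2(S,\RR)^\Lambda$ be a real Hodge substructure that is orthogonal to every curve, and put $t=\dim W$.

On the second cohomology of any smooth projective surface, let $J$ act by $1$ on $H^{2,0}\oplus H^{0,2}$ and by $-1$ on $H^{1,1}$. By the Hodge--Riemann relations, the form $\langle u,v\rangle=u\cdot Jv$ is positive definite on the real classes orthogonal to all curves. Choose an orthonormal basis $e_1,\ldots,e_t$ of $W$.

Let $p_1,p_2$ be the projections of $S\times S$, let $\Gamma_g$ be the graph of $g\in\Lambda$, and let $\Delta=\Gamma_1$. Put
$$F_i=p_i^*[\mathrm{pt}],\qquad h_i=p_i^*h,\qquad \delta=\sum_jp_1^*e_j\cdot p_2^*Je_j.$$
For $\beta\in H^4(S\times S,\RR)$ we write
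$$d_i(\beta)=F_i\cdot\beta,\qquad m(\beta)=h_1h_2\cdot\beta,\qquad \tau(\beta)=\delta\cdot\beta.$$

\subsection{A Castelnuovo--Severi inequality}

\begin{prop}\label{prop:cs}
The class of every irreducible surface $Z\subset S\times S$ satisfies
$$|\tau|\leq t\sqrt{d_1d_2}\leq tm.$$
\end{prop}
\begin{proof}
Let $f_1,f_2:\widetilde Z\to S$ be the projections from a resolution of $Z$. For $u\in W$, the projection formula shows that $f_i^*u$ is orthogonal to every curve on $\widetilde Z$ and that $\|f_i^*u\|^2=d_i\|u\|^2$. Since $\tau=\sum_j\langle f_1^*e_j,f_2^*e_j\rangle$, the first inequality follows from Cauchy--Schwarz. The second is the Hodge index theorem for the nef classes $f_1^*h$ and $f_2^*h$.
\end{proof}

Thus the class $\eta=t\,h_1h_2-\delta$ is nonnegative on every surface. It vanishes on $F_1$, on $F_2$, and on each $\Gamma_g$. We study the face of the pseudoeffective cone that it defines.

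Let $\pi:Y\to S\times S$ be the blow-up of $\Delta$. Denote by $\iota:E\to Y$ the exceptional divisor and by $p:E\to S$ its projection. Then $E$ is the bundle $\PP(\Omega_S)$ of rank one quotients, with tautological class $\zeta=-E|_E$. The map $\iota_*$ is injective on $H^2(E,\RR)$, and the kernel of $\pi_*$ on $N_2(Y)$ is $\iota_*p^*N^1(S)$. The line bundle $p^*T_S/\mathcal O(-1)$ has class $\zeta-p^*K_S$. So the key formula \cite[Proposition 6.7]{ful84} and the Whitney formula give
\begin{equation}\label{eq:key}
\pi^*\Delta=\iota_*(\zeta-p^*K_S),\qquad \zeta\cdot(\zeta-p^*K_S)=-p^*c_2(S).
\end{equation}

\begin{defn}\label{def:adm}
The triple $(S,\Lambda,W)$ is \emph{admissible} if the following hold.
\begin{enumerate}[(a)]
\item Each $g\neq1$ has finitely many fixed points. The classes $F_1$, $F_2$ and $\Gamma_g$, $g\in\Lambda$, are linearly independent.
\item The rational map defined by $W^{2,0}\subset H^0(S,K_S)$ is generically finite.
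\item Suppose that an irreducible surface $Z\subset S\times S$ dominates the first factor, and that for some $\lambda>0$ we have $p_2^*\sigma=\lambda p_1^*\sigma$ on $Z_{\rm reg}$ for all $\sigma\in W^{2,0}$. Then $Z$ is one of the $\Gamma_g$.
\item There is a nef divisor class $L$ on $E$ with $L^2\cdot(\zeta-p^*K_S)<0$.
\end{enumerate}
\end{defn}

\subsection{The equality case}

\begin{lem}\label{lem:equality}
Let $(S,\Lambda,W)$ be admissible. Let $\Theta$ be a weak limit of currents $c_l[Z_l]$, where $c_l\geq0$ and the $Z_l\subset S\times S$ are irreducible surfaces. If $\eta\cdot\{\Theta\}=0$ and $m(\Theta)>0$, then $\Theta$ is a linear combination of the currents $[\Gamma_g]$.
\end{lem}
\begin{proof}
The inequalities of Proposition \ref{prop:cs} pass to the limit. Hence the class of $\Theta$ satisfies $\tau=t\sqrt{d_1d_2}=tm>0$. Put $\lambda=\sqrt{d_2/d_1}$. Computing on resolutions of the $Z_l$, we find
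$$c_l\sum_j\|f_2^*e_j-\lambda f_1^*e_j\|^2=c_l\bigl(td_2+\lambda^2td_1-2\lambda\tau\bigr)(Z_l)\longrightarrow0.$$
For $\sigma\in W^{2,0}$ put $\psi_\sigma=p_2^*\sigma-\lambda p_1^*\sigma$. Expanding $\sigma+\bar\sigma$ in the basis $e_j$, we see that the positive measure $\psi_\sigma\wedge\bar\psi_\sigma\wedge\Theta$ has total mass zero.

Call a local smooth $(2,0)$-form $\psi$ \emph{null} if $\psi\wedge\bar\psi\wedge\Theta=0$. By Cauchy--Schwarz, the null forms are a module over the smooth functions. Let $\Sigma\subset S\times S$ be the Zariski closed set of pairs $(x,y)$ such that evaluation at $x$ and evaluation at $y$ are linearly dependent functionals on $W^{2,0}$. Near a point outside $\Sigma$, two suitable forms $\psi_\sigma$ generate the same module as local generators of $p_1^*K_S$ and $p_2^*K_S$. So these generators are null.

Fix $0\neq\sigma_0\in W^{2,0}$. We conclude that the measure
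$$\nu=p_1^*(\sigma_0\wedge\bar\sigma_0)\wedge\Theta=\lambda^{-2}\,p_2^*(\sigma_0\wedge\bar\sigma_0)\wedge\Theta$$
is supported on $\Sigma$. The current $p_{i*}\Theta$ is closed of degree zero, so it is the constant $d_i$. Hence $p_{i*}\nu$ is a multiple of $\sigma_0\wedge\bar\sigma_0$, and $\nu$ has no mass on the preimage of a curve under either projection.

By (b) there is a dense Zariski open set $U\subset S$ such that $\Sigma\cap(U\times U)$ is quasi-finite over the first factor. Therefore $\nu$ is carried by finitely many irreducible surfaces $Z$ that dominate the first factor. Write $\Theta=\sum c_Z[Z]+\Theta'$, where $\Theta'$ is closed and positive and has no mass on these surfaces. Then $p_i^*(\sigma_0\wedge\bar\sigma_0)\wedge\Theta'=0$, and so $d_1(\Theta')=d_2(\Theta')=0$.

If $c_Z>0$, then every $\psi_\sigma$ vanishes on $Z$, so $Z$ is some $\Gamma_g$ by (c). Each $\Gamma_g$ has $d_1=d_2=m=1$. Thus $m(\Theta)=\sqrt{d_1d_2}=\sum c_Z$, which gives $m(\Theta')=0$. Now $(h_1+h_2)^2\cdot\{\Theta'\}=0$, and therefore $\Theta'=0$.
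\end{proof}

\begin{thrm}\label{thm:blowup}
Let $(S,\Lambda,W)$ be admissible, let $s\in\RR$, and put $\alpha=\sum_{g\in\Lambda}\Gamma_g+s(F_1+F_2)$. Then $\pi^*\alpha$ is not pseudoeffective.
\end{thrm}
\begin{proof}
Let $\mathcal C\subset H^4(Y,\RR)$ be the convex cone of classes
\begin{equation}\label{eq:cone}
\pi^*\Bigl(a_1F_1+a_2F_2+\sum_{g\neq1}c_g\Gamma_g\Bigr)+\iota_*\gamma,
\end{equation}
where $a_i,c_g\in\RR$ and $\gamma\in H^2(E,\RR)$ satisfies $L^2\cdot\gamma\geq0$. We claim that $\mathcal C$ contains every extremal class $\beta$ of $\Eff_2(Y)$ with $\pi^*\eta\cdot\beta=0$.

Such a class is represented by a weak limit $\widetilde\Theta$ of positive multiples of irreducible surfaces. Then $\Theta=\pi_*\widetilde\Theta$ is a weak limit of nonnegative multiples of irreducible surfaces in $S\times S$.

Suppose first that $m(\Theta)>0$. By Lemma \ref{lem:equality}, the current $\widetilde\Theta-\mathbf 1_E\widetilde\Theta$ is a combination of the strict transforms of the $\Gamma_g$ with $g\neq1$. These have classes $\pi^*\Gamma_g$, because $\Gamma_g\cap\Delta$ is finite. The current $\mathbf 1_E\widetilde\Theta$ comes from a closed positive current on $E$, whose class $\gamma$ satisfies $L^2\cdot\gamma\geq0$. So $\beta\in\mathcal C$.

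Suppose next that $m(\Theta)=0$. Then $d_1d_2=0$ by Proposition \ref{prop:cs}, say $d_1=0$. If $\omega$ is a K\"ahler form in $h$, the positive current $\Theta\wedge p_1^*\omega$ has mass $d_1+m=0$. Hence $\Theta\wedge p_1^*u=0$ for every form $u$ of positive degree. The K\"unneth formula gives $\pi_*\beta=d_2F_1$, so
$$\beta=d_2\,\pi^*F_1+\iota_*p^*D\qquad\text{for some }D\in N^1(S).$$
For a nef divisor class $a$ on $S$, the curve class $\beta\cdot\pi^*p_1^*a=\iota_*p^*(D\cdot a)$ is pseudoeffective, so $D\cdot a\geq0$. Thus $D$ is pseudoeffective and $L^2\cdot p^*D\geq0$. This proves the claim.

Now assume that $\pi^*\alpha$ is pseudoeffective, and write it as a sum of extremal classes. The class $\pi^*\eta$ is nonnegative on each summand and vanishes on the sum. By the claim, $\pi^*\alpha$ has the form \eqref{eq:cone}. The class $\pi_*\iota_*\gamma$ is a multiple of $\Delta$. Pushing forward and using (a), we get $a_1=a_2=s$ and $c_g=1$. Hence $\pi^*\Delta=\iota_*\gamma$, and $\gamma=\zeta-p^*K_S$ by \eqref{eq:key}. This contradicts (d).
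\end{proof}

\subsection{Two examples}

\begin{exmple}\label{ex:quintic}
Let $S\subset\PP^3$ be a smooth quintic of Picard number one, with hyperplane class $H$. Take $\Lambda=1$ and $W=H^\perp$, so that $t=52$. Condition (a) is clear, and (b) and (c) hold because $K_S$ is very ample. The bundle $\Omega_S(2)$ is globally generated, so $L=\zeta+2p^*H$ is nef. By \eqref{eq:key},
$$L^2\cdot(\zeta-p^*K_S)=4H^2-c_2(S)=20-55<0.$$
So the triple is admissible.

Put $\alpha=\Delta+25(F_1+F_2)$. The K\"unneth formula reads $\Delta=F_1+F_2+h_1h_2+\delta$. For an irreducible surface $Z$, Proposition \ref{prop:cs} gives
$$\alpha\cdot Z=26(d_1+d_2)+m+\tau\geq26(d_1+d_2)-52\sqrt{d_1d_2}\geq0.$$
Thus $\alpha$ is nef and effective. It is pseudoeffective on every subvariety by Lemma \ref{lem:small}, while $\pi^*\alpha$ is not pseudoeffective by Theorem \ref{thm:blowup}.\qed
\end{exmple}

The next example is chosen so that it descends to a rational variety.

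\begin{exmple}\label{ex:product}
Let $S=C\times C'$, where $C$ and $C'$ are the smooth projective curves
$$C:\ u^5=x(x-1),\qquad C':\ v^5=y^3-y.$$
They have genus $2$ and $4$. Bases of holomorphic forms are
$$\frac{dx}{u^4},\ \frac{dx}{u^3}\qquad\text{and}\qquad\frac{dy}{v^4},\ \frac{y\,dy}{v^4},\ \frac{dy}{v^3},\ \frac{dy}{v^2}.$$
Let $\mu_5$ act on each curve by scaling $u$, respectively $v$. Write $H^1(\cdot)_j$ for the eigenspace on which $\epsilon\in\mu_5$ acts by $\epsilon^j$. It vanishes for $j=0$. For $1\leq j\leq4$ it has dimension $1$ for $C$ and dimension $2$ for $C'$.

Let $\Lambda=\mu_5$ act on $S$ by $(u,v)\mapsto(\epsilon u,\epsilon^{-1}v)$, and put $W=(H^1(C,\RR)\otimes H^1(C',\RR))^\Lambda$. Then
$$W_\CC=\bigoplus_{j=1}^4H^1(C)_j\otimes H^1(C')_j,\qquad t=8.$$
The summand with $j=1$ is entirely of type $(2,0)$. The four components of a rational class in $W$ are Galois conjugate, so $W$ contains no nonzero Hodge class. The orthogonal projection onto $W$ is a morphism of rational Hodge structures. Hence $W$ is orthogonal to every curve.

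We check admissibility. The fixed loci are finite. Suppose that $\sum c_g\Gamma_g+a_1F_1+a_2F_2=0$. All nontrivial characters of $\Lambda$ occur in $H^1(S)$, so the action on $H^1(S)$ shows that the $c_g$ are equal. Applying $m$, $d_1$ and $d_2$ then shows that all coefficients vanish. This is (a).

Put $z=uv$ and $\sigma=dx\wedge dy/z^4$. Then $\sigma,y\sigma,z\sigma$ is a basis of $W^{2,0}$. Since $z^5=x(x-1)(y^3-y)$, we get (b). On a surface $Z$ as in (c) we have $y_1=y_2$ and $z_1=z_2$, so $x_2=x_1$ or $x_2=1-x_1$. The second case would give $\lambda=-1$. Hence $x_1=x_2$, and $Z$ is some $\Gamma_g$. Finally $\Omega_S$ is nef, and $L=\zeta$ satisfies (d) because $c_2(S)=12>0$.

Let $a,b\in N^1(S)$ be the two fiber classes, and put $a_i=p_i^*a$ and $b_i=p_i^*b$. The correspondence $\frac15\sum\Gamma_g$ is the projector onto $H^*(S)^\Lambda$, so
$$\tfrac15\sum_g\Gamma_g=F_1+F_2+a_1b_2+b_1a_2+\delta.$$
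Put $\alpha=\sum_g\Gamma_g+15(F_1+F_2)$. For an irreducible surface $Z$ we get
$$\alpha\cdot Z\geq20(d_1+d_2)-40\sqrt{d_1d_2}\geq0.$$
So $\alpha$ is nef and effective. By Theorem \ref{thm:blowup} it is not universally pseudoeffective.\qed
\end{exmple}

\section{Birational models}\label{s:birational}

We keep the notation of Example \ref{ex:product}, and put $\Gamma=\bigcup_g\Gamma_g$. The group $\mu_5^4$ acts on $S\times S$ by scaling $u_1,v_1,u_2,v_2$. Let $G$ be the subgroup that fixes $w=z_1/z_2$, and let $\kappa:S\times S\to X_0$ be the quotient by $G$. The group $G$ permutes the $\Gamma_g$, so it fixes $\alpha$.

Since blowing up can destroy the pseudoeffectivity of $\alpha$, we must choose a resolution of $X_0$ with care.

\begin{lem}\label{lem:model}
There is a smooth projective fourfold $X_1$ with birational morphisms to $X_0$ and to $(\PP^1)^4$, such that every prime divisor of $X_1$ that maps into $\kappa(\Gamma)$ maps to a point.
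\end{lem}
\begin{proof}
The function field of $X_0$ is $\CC(x_1,y_1,x_2,y_2,w)$. Put $r=x_1/x_2$. Then
$$w^5(x_2-1)(y_2^3-y_2)=r(rx_2-1)(y_1^3-y_1).$$
This equation is linear in $x_2$, so the function field is $\CC(r,w,y_1,y_2)$.

Let $D\subset S\times S$ be the simple normal crossing divisor on which some $x_i$ lies in $\{0,1,\infty\}$ or some $y_i$ lies in $\{0,\pm1,\infty\}$. The group $G$ preserves each component of $D$. In suitable local coordinates, a stabilizer scales the equations of $D$ and fixes the other coordinates. So $X_0$, with boundary $\kappa(D)$, is a toroidal embedding without self-intersection. Its strata are the images of the strata of $D$.

The functions $r,w,y_1,y_2$ are units off the boundary. Each therefore defines a function on the conical complex that is linear on every cone. By \cite[Chapter II]{kkms73} there is a regular projective subdivision such that none of the four functions changes sign on any cone. Let $X_1\to X_0$ be the corresponding resolution. Locally on $X_1$, each of $r,w,y_1,y_2$ is a unit times a monomial whose exponents all have the same sign. Hence they define a birational morphism to $(\PP^1)^4$.

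A divisor that maps into $\kappa(\Gamma)$ is exceptional, so its image is the closure of a stratum. On a positive dimensional stratum of $D$, one of the four coordinates varies independently of the others. Such a stratum is not contained in $\Gamma\subset\{x_1=x_2,\ y_1=y_2\}$.
\end{proof}

\begin{prop}\label{prop:rational}
The fourfold $X_1$ carries a nef and effective class $\alpha_1\in N^2(X_1)_\QQ$ that is not universally pseudoeffective.
\end{prop}
\begin{proof}
Since $\alpha$ is $G$-invariant, it is the pullback of a class in $H^4(X_0,\QQ)$. Let $\alpha_1$ be the pullback of that class to $X_1$. Let $X'$ be the normalization of $X_1$ in the function field of $S\times S$. It has a finite morphism $e:X'\to X_1$ and a birational morphism $f:X'\to S\times S$, and
$$e^*\alpha_1=f^*\alpha,\qquad |G|\,\alpha_1=e_*(f^*\alpha\cap[X']).$$

We show that $f^*\alpha\cap[X']$ is effective. This is clear for the terms $F_i$, which are products of semiample divisor classes. By \cite[\S6.1]{ful84}, the class $f^*\Gamma_g\cap[X']$ is a positive combination of the contributions of the distinguished varieties $Z\subset f^{-1}(\Gamma_g)$. These have dimension $2$ or $3$. If $\dim Z=2$, the contribution is $[Z]$. If $\dim Z=3$, then $f(Z)$ is a point by Lemma \ref{lem:model}. The normal bundle of $\Gamma_g$ then pulls back to a trivial bundle on $Z$, and the contribution is effective by \cite[Theorem 12.1(a)]{ful84}.

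So $\alpha_1$ is the class of an effective $\QQ$-cycle. Nefness and universal pseudoeffectivity can be checked after pullback by $e$ or by $f$. Hence $\alpha_1$, like $\alpha$, has the first property and not the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $X_2=X_1\times(\PP^1)^{n-4}$. Let $\ell_i$ be the fiber class of the projection to the $i$th copy of $\PP^1$, and put $\alpha_2=\alpha_1\cdot\ell_1\cdots\ell_{k-2}$. This class is effective. It is nef, being the product of a nef class with nef divisors. Choose $\rho:Y\to X_1$ such that $\rho^*\alpha_1$ is not pseudoeffective, and map $Y\times(\PP^1)^{k-2}$ to $X_2$ with the remaining coordinates constant. The pullback of $\alpha_2$ pushes forward to $\rho^*\alpha_1\cap[Y]$. So $\alpha_2$ is not universally pseudoeffective.

By Lemma \ref{lem:model} there is a birational morphism $X_2\to P=(\PP^1)^n$. Choose a smooth projective $V'$ with a birational morphism to $V$ and a generically finite morphism to $P$. Compose the latter with a general element of $\mathrm{PGL}_2^n$, and put $X=V'\times_PX_2$.

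By Kleiman's transversality theorem \cite{kle74}, $X$ is smooth of pure dimension $n$. Moreover, for any finitely many subvarieties $Z\subset X_2$ chosen in advance, the preimage of $Z$ in $X$ has dimension at most $\dim Z$. Applying this to the exceptional locus of $X_2\to P$ shows that $X$ is irreducible and birational to $V'$. Applying it to the components of an effective cycle of class $\alpha_2$ shows that the pullback $\alpha_3$ of $\alpha_2$ to $X$ is effective.

The class $\alpha_3$ is nef. It is not universally pseudoeffective, because $X\to X_2$ is surjective. Since $\Upsef^k(X)$ is closed, $\alpha_3+\varepsilon A^k$ satisfies i) and ii) for $A$ ample and $\varepsilon>0$ small and rational. Lemma \ref{lem:small} gives iii).
\end{proof}

\begin{rmk}
The class $\alpha_2$ answers \cite[Question 6.11]{fl17} negatively for every $2\leq k\leq n-2$. Indeed, after degenerating by the action of $\mathbb G_m^{n-4}$, any subvariety $Z\subset X_2$ is rationally equivalent to an effective sum of products $Z_1\times Z_2$ with $Z_1\subset X_1$. Each $\alpha_1\cdot[Z_1]$ is pseudoeffective by Lemma \ref{lem:small}. Hence so is $\alpha_2\cdot[Z]$.
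\end{rmk}

\section{Classes attached to curvature tensors}\label{s:curvature}

Let $\cE\to\PP^1$ be the elliptic surface given by a general pencil of plane cubics, with a chosen zero section. Its singular fibers are irreducible nodal curves, and we place one of them over $0$. Near each singular fiber we use the Tate uniformization. There is a local coordinate $q$ on the base such that the fiber over $q\neq0$ is $\CC^*/q^\ZZ$. The coordinate $w$ of $\CC^*$ is meromorphic on the universal cover of the preimage in $\cE$ of a small disc. Its zeros and poles lie over $q=0$.

Let $\cA_N$ be the $N$-fold fiber power of $\cE$ over the open set of $\PP^1$ where the fibers are smooth. Let $X$ be a smooth projective compactification of $\cA_N$ on which the $N$ projections to $\cE$ are morphisms.

A pair $M=(m_1,m_2)$ of independent integral linear forms on $\RR^N$ defines a smooth proper morphism $\varphi_M:\cA_N\to\cA_2$. Let $\alpha_M\in H^6(X,\QQ)$ be the class of a fiber of $\varphi_M$. Define a quadratic form on $\bigwedge^2\RR^N$ by
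$$R_M(v)=\bigl((m_1\wedge m_2)(v)\bigr)^2.$$
The quadratic forms that vanish on all decomposable bivectors are the Pl\"ucker forms $v\mapsto\omega(v\wedge v)$, with $\omega\in\bigwedge^4(\RR^N)^*$. Let $\mathcal R$ be the space of quadratic forms modulo these. It is the space of algebraic curvature tensors, and $R(x\wedge y)$ is the unnormalized sectional curvature. The forms $R_M$ span $\mathcal R$, because their span is stable under $\mathrm{GL}_N$ and $\mathcal R$ is irreducible.

\begin{thrm}\label{thm:curvature}
Let $R=\sum c_MR_M$ be a finite real combination, and put $\alpha=\sum c_M\alpha_M$. The following are equivalent.
\begin{enumerate}[i)]
\item $R(x\wedge y)\geq0$ for all $x,y\in\RR^N$.
\item For every morphism $\rho:Y\to X$ from a smooth projective variety, $\rho^*\alpha$ is the cohomology class of an effective real cycle.
\item $\alpha$ is universally pseudoeffective.
\item $\alpha$ is nef.
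\end{enumerate}
If the $c_M$ are rational, the cycle in ii) can be taken to be rational.
\end{thrm}

The coefficients $c_M$ may be negative. The idea of the proof is to move all the $\alpha_M$ onto the same finitely many subvarieties of $Y$, where the negative terms cancel.

\subsection{Specialization to a singular fiber}
Let $\rho:Y\to X$ be a morphism from a smooth projective variety that dominates $\PP^1$. Assume that the fiber $\sum b_iY_i$ over $0$ has simple normal crossing support.

Near a point of this fiber, choose a small polydisc $U$ on which $|z_i|<1$ and $q=\prod z_i^{b_i}$. The $N$ maps $U\to\cE$ lift to the universal cover. Their coordinates have the form
$$w_a=(\text{unit})\cdot\prod_iz_i^{n_{ia}},\qquad 1\leq a\leq N,\quad n_{ia}\in\ZZ.$$
Put $P_i=(n_{i1},\ldots,n_{iN})/b_i\in\QQ^N$. A change of lifts translates all the $P_i$ by the same vector. So for each connected component $V$ of a triple intersection $Y_i\cap Y_j\cap Y_k$, the decomposable bivector
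$$v_V=(P_j-P_i)\wedge(P_k-P_i)$$
is well defined up to sign. Put $b_V=b_ib_jb_k$.

\begin{prop}\label{prop:formula}
For every $M$ we have $\rho^*\alpha_M=\frac12\sum_Vb_V\,R_M(v_V)\,[V]$ in $H^6(Y,\RR)$.
\end{prop}
\begin{proof}
The form $\Omega=d\log q\wedge d\log w_1\wedge d\log w_2$ is well defined on $\cA_2$ over a punctured disc around $0$. Choose a smooth function $\chi\geq0$ with compact support in $(1,2)$ and $\int\chi(s)s^2ds=1$. For large $\ell$ put
$$\mu_\ell=(4\pi\ell)^{-3}\,\chi\Bigl(\frac{-\log|q|}{\ell}\Bigr)\,\sqrt{-1}\,\Omega\wedge\overline\Omega.$$
If $z=e^{-s+\sqrt{-1}\vartheta}$, then $\sqrt{-1}\,d\log z\wedge d\log\bar z$ is the measure $2\,ds\,d\vartheta$. Hence $\mu_\ell$ is a compactly supported form of integral one on $\cA_2$, and $\rho^*\varphi_M^*\mu_\ell$ represents $\rho^*\alpha_M$. We show that these forms converge weakly to the stated cycle as $\ell\to\infty$. Their supports shrink to the fiber over $0$. So it suffices to integrate against a smooth form $\xi$ with compact support in a polydisc $U$ as above.

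Each of the three factors of $\Omega$ pulls back to a constant combination of the $d\log z_i$ plus a holomorphic form. Therefore
$$\rho^*\varphi_M^*\Omega=\sum_{|I|\leq3}\psi_I\wedge\bigwedge_{i\in I}d\log z_i$$
with holomorphic forms $\psi_I$. For $I=\{i,j,k\}$, corresponding to the component $V$, the coefficient $\psi_I$ is a constant $3\times3$ determinant. It equals $\pm b_V\,(m_1\wedge m_2)(v_V)$.

On the support of the integrand we have $|z_i|\geq|q|\geq e^{-2\ell}$ for every $z_i$ that divides $q$. The function $|z|^{-1}$ is integrable on the disc, and the integral of $|z|^{-2}$ over $e^{-2\ell}\leq|z|\leq1$ is $O(\ell)$. So the term of $\int\rho^*\varphi_M^*\mu_\ell\wedge\xi$ indexed by a pair $(I,I')$ is $O(\ell^{|I\cap I'|-3})$. Only the terms with $I=I'=\{i,j,k\}$ survive.

In such a term, substitute $-\log|z_a|=\ell s_a$ for $a\in I$. The variables $s_a$ stay in a bounded set. By dominated convergence the limit is
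$$b_V^2R_M(v_V)\int_{\RR_{>0}^3}\chi(b_is_i+b_js_j+b_ks_k)\,ds\cdot\int_V\xi=\frac{b_V}2R_M(v_V)\int_V\xi.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curvature}]
Assume i). If $Y$ maps to a point of $\PP^1$, then $\rho^*\alpha=0$, since each $\alpha_M$ can be represented in another fiber. Otherwise we may blow up $Y$, because effectivity is preserved by pushforward. So we may assume that the fiber over $0$ has simple normal crossing support. Proposition \ref{prop:formula} gives
$$\rho^*\alpha=\tfrac12\sum_Vb_V\,R(v_V)\,[V].$$
Each $v_V$ is rational and decomposable. This proves ii), together with the last assertion.

Resolution of singularities shows that ii) implies iii), and iii) implies iv). Assume iv). Vectors $x,y\in\ZZ^N$ define a morphism $\cA_2\to\cA_N$, whose composite with $\varphi_M$ has degree $R_M(x\wedge y)$. Extend it to a morphism from a projective threefold to $X$. The pullback of $\alpha$ has degree $R(x\wedge y)$, which is therefore nonnegative. Now i) follows by homogeneity and continuity.
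\end{proof}

\subsection{Closed forms on the fiber power}
Locally on the base, write the fibers of $\cA_N$ as $\CC^N/(\ZZ^N+\tau\ZZ^N)$. Write their points as $z=a+\tau b$ with $a,b\in\RR^N$. The vector-valued form
$$\epsilon=da+\tau\,db=dz-b\,d\tau$$
has type $(1,0)$. A change of oriented basis of the period lattice multiplies $\epsilon$ by a function $c$ and multiplies $\im\tau$ by $|c|^2$.

Put $p=N-2$. For $v\in\bigwedge^2\CC^N$, let $\xi_v\in\bigwedge^p(\CC^N)^*$ be the contraction of $v$ with the determinant. Then
$$T_v=(\sqrt{-1})^{p^2}(2\im\tau)^{-p}\,\xi_v(\epsilon)\wedge\overline{\xi_v(\epsilon)}$$
is a global smooth form of bidimension $(3,3)$ on $\cA_N$. It depends linearly on $v\otimes\bar v$. If $v$ is decomposable, then so is $\xi_v$, and $T_v$ is strongly positive. For complex $v$ it need not be closed.

\begin{lem}\label{lem:betti}
Let $e=x\wedge y$ with $x,y\in\ZZ^N$. Then $T_e$ is closed and has finite mass on $X$. Its integral over a fiber of $\varphi_M$ is $R_M(e)$.
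\end{lem}
\begin{proof}
For an integral linear form $m$, consider the Betti form
$$\theta_m=\frac{\sqrt{-1}}{2\im\tau}\,m(\epsilon)\wedge\overline{m(\epsilon)}=m(da)\wedge m(db).$$
Write $\xi_e=c\,l_1\wedge\cdots\wedge l_p$ with integral forms $l_i$ and $c\in\QQ$. Then $T_e=c^2\theta_{l_1}\wedge\cdots\wedge\theta_{l_p}$, which is closed. In the abelian variety that contains it, a fiber of $\varphi_M$ is Poincar\'e dual to $\theta_{m_1}\wedge\theta_{m_2}$. So the integral is $c^2\det(m_1,m_2,l_1,\ldots,l_p)^2=R_M(e)$.

Each $\theta_m$ is a pullback of the corresponding form $\theta$ on $\cA_1$. Near a singular fiber, $\theta=\sqrt{-1}\,\partial\bar\partial\phi$ with
$$\phi=\frac{(\im z)^2}{\im\tau}=\frac{(\log|w|)^2}{-2\pi\log|q|}.$$
Near a point of that fiber, a branch of $w$ satisfies $\bigl|\log|w|\bigr|\leq-C\log|q|$. Thus $\phi+C^2\log|q|$ is a plurisubharmonic potential of $\theta$ that is bounded above. It extends across the fiber, so $\theta$ has finite mass and extends to a closed positive current on $\cE$.

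Consequently the $\theta_{l_i}$ extend to closed positive $(1,1)$-currents on a blow-up of $X$ on which the $l_i$ define morphisms to $\cE$. On a compact K\"ahler manifold, the non-pluripolar product of closed positive $(1,1)$-currents has finite mass \cite[Proposition 1.6]{begz10}. On $\cA_N$ it agrees with the ordinary product, so $T_e$ has finite mass.
\end{proof}

\subsection{The Cayley plane}\label{ss:cayley}

\begin{lem}\label{lem:cayley}
Let $N=16$. There are a rational combination $R$ of the forms $R_M$, nonnegative on real decomposable bivectors, and an identity
$$\sum_jc_j\,v_j\otimes\bar v_j=\sum_lr_l\,e_l\otimes e_l\qquad\text{with}\qquad\sum_lr_lR(e_l)<0.$$
Here the sums are finite, $c_j>0$ and $r_l\in\RR$. The $v_j\in\bigwedge^2\CC^{16}$ are decomposable, and each $e_l$ is a wedge of two integral vectors.
\end{lem}
\begin{proof}
Let $K=\mathrm{Spin}(9)$ act on $\RR^{16}$ by the spin representation. We use three classical facts. First, $K$ is transitive on the unit sphere. Second, the weights of $\CC^{16}$ are $\frac12(\pm1,\pm1,\pm1,\pm1)$. Third, this is the isotropy representation of the Cayley plane $\mathbb{OP}^2=F_4/K$, which is a compact symmetric space, so that
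$$\bigl(\textstyle\bigwedge^4\RR^{16}\bigr)^K\cong H^4(\mathbb{OP}^2,\RR)=0.$$

Let $\mathrm{pr}$ be the orthogonal projection of $\bigwedge^2\RR^{16}=\mathfrak{so}(16)$ onto the Lie algebra $\mathfrak k$ of $K$. Extend $\mathrm{pr}$ complex linearly, and extend the inner product $(\ ,\ )$ complex bilinearly. Then $\mathrm{pr}(x\wedge y)=0$ exactly when $(\mathfrak kx,y)=0$.

For real $x\neq0$, transitivity gives $\mathfrak kx=x^\perp$. So $\mathrm{pr}$ kills no nonzero real decomposable bivector. By compactness, for small $c>0$ the $K$-invariant form
$$R_0(v)=|\mathrm{pr}(v)|^2-c|v|^2$$
is strictly positive on all of these.

Now let $x,y\in\CC^{16}$ be weight vectors of weights $\frac12(1,1,1,1)$ and $\frac12(1,1,1,-1)$. The sum $(1,1,1,0)$ is neither zero nor a root of $\mathfrak k$, so $(\mathfrak kx,y)=0$. Scale $v=x\wedge y$ to have Hermitian norm one. The bilinear extension of $R_0$ then satisfies $R_0(v,\bar v)=-c$. Put
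$$\Theta=\frac12\int_K\bigl(gv\otimes\overline{gv}+\overline{gv}\otimes gv\bigr)\,dg\in\mathrm{Sym}^2\textstyle\bigwedge^2\RR^{16}.$$
By Carath\'eodory's theorem, $\Theta$ is a finite positive combination $\sum c_jv_j\otimes\bar v_j$ with $v_j$ decomposable. Moreover $\langle R_0,\Theta\rangle=-c$.

The image of $\Theta$ in $\bigwedge^4\RR^{16}$ is $K$-invariant, hence zero. So $\Theta$ is annihilated by the Pl\"ucker forms. By Zariski density these are the only quadratic forms that vanish on all wedges of two integral vectors. Hence $\Theta=\sum r_le_l\otimes e_l$ with $e_l$ as required. Finally, take for $R$ a rational combination of the $R_M$ sufficiently close to $R_0$ in $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
First let $k=3$ and $n=17$. Take $N=16$, let $R=\sum c_MR_M$ be as in Lemma \ref{lem:cayley}, and put $\alpha=\sum c_M\alpha_M$. Then i) holds by Theorem \ref{thm:curvature}. On $\cA_{16}$ put
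$$T=\sum_jc_jT_{v_j}=\sum_lr_lT_{e_l}.$$
The first expression shows that $T$ is strongly positive. By Lemma \ref{lem:betti}, the second shows that $T$ is closed and has finite mass. Its extension by zero to $X$ is a closed strongly positive current satisfying ii). The fibers of $\varphi_M$ are compact submanifolds of the open set where $T$ is smooth. So Lemma \ref{lem:betti} gives
$$\alpha\cdot\{T\}=\sum_{M,l}c_Mr_lR_M(e_l)=\sum_lr_lR(e_l)<0.$$

In general, replace $X$ by $X\times\PP^{k-3}\times\PP^{n-k-14}$. Multiply $\alpha$ by the point class of the second factor, and multiply $T$ by a volume form of the third. The point class is a product of basepoint free divisors, so i) is preserved. So are ii) and iii).
\end{proof}

\section{Questions}\label{s:questions}

\subsection{Restriction to subvarieties}
Theorem \ref{thm:A} determines all pairs $(n,k)$ for which the equality $\Upsef^k=\Nef^k\cap\Eff^k$ always holds. Our examples satisfy the stronger condition (2) when $k=n-2$, and we have not settled the other codimensions.

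\begin{ques}
Does (2) fail to imply (3) for every pair with $2\leq k\leq n-3$?
\end{ques}

\subsection{Codimension two}
The construction of Section \ref{s:curvature} has an analogue in codimension two, with quadratic forms on $\RR^N$ in place of curvature tensors. It yields no counterexample, because a real quadratic form that is nonnegative on real vectors has a nonnegative Hermitian extension.

\begin{ques}
Is every universally pseudoeffective class of codimension two a limit of classes of smooth closed weakly positive forms? What is the smallest dimension in which (3) fails to imply (4)?
\end{ques}

\end{document}
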